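\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of the Lazarev-Lieb Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lazarev and Lieb, any $n$ integrable functions on $[0,1]$
have a common smooth annihilator with values on the unit circle.
Rutherfoord bounded its $W^{1,1}$ norm by $5\pi n+1$, and Frick and
Superdock by $2\pi n+1$. We obtain these results in a few lines by showing
that the annihilator can be taken to be $P/\overline{P}$, where $P$ is a
polynomial of degree at most $n$. A separate argument lowers the bound to
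$\pi n+1+\epsilon$ for every $\epsilon>0$, which is optimal.
\end{abstract}
\maketitle

We begin with the theorem of Hobby and Rice \cite{HR}.

\begin{thm}\label{thm:hr}
For any $f_1,\ldots,f_n\in L^1([0,1];\R)$ there is a step function
$\sigma:[0,1]\to\{-1,1\}$ with at most $n$ jumps such that
$\int_0^1 f_k\sigma\,dt=0$ for all $k$.
\end{thm}

Pinkus \cite{P} derived it from the Borsuk-Ulam Theorem. For use in density
functional theory, Lazarev and Lieb \cite{LL} showed that the jumps can be
avoided if the multiplier may move along the unit circle. We prove their
result as it is formulated in \cite{R}, and add an explicit form for the
phase.

\begin{thm}\label{thm:main}
For any $f_1,\ldots,f_n\in L^1([0,1];\C)$ there is
$\theta\in C^\infty([0,1];\R)$ such that
\begin{equation}\label{eq:annih}
\int_0^1 f_k(t)e^{i\theta(t)}\,dt=0\qquad(k=1,\ldots,n).
\end{equation}
In fact, for some $0\le m\le n$ and some real $a_j$ and $b_j\ne0$, one may take
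\begin{equation}\label{eq:theta}
\theta(t)=2\sum_{j=1}^{m}\arctan\frac{t-a_j}{b_j}.
\end{equation}
\end{thm}

The proofs of Lazarev and Lieb and of Rutherfoord \cite{R} both smooth a
multiplier obtained from Theorem~\ref{thm:hr} and then correct the resulting
error. The first uses the Inverse Function Theorem and an induction. The
second uses Lebesgue points and Brouwer's Theorem, and gives the $W^{1,1}$
bound $5\pi n+1$. Closest to the present work is that of Frick and Superdock
\cite{FS}, who reach $2\pi n+1$ by applying the Borsuk-Ulam Theorem to a
sphere of smooth multipliers. They build this sphere one dimension at a time
by a motion planning construction. (Their theorem also covers nonlinear odd
functionals, which we do not treat.)

Here the sphere of multipliers is given by a formula, so that no smoothing,
correction or induction is needed. Stone and Tukey \cite{ST} bisect measures
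with the sign $P/|P|$ of a real polynomial, which jumps where $P$ changes
sign. We let $P$ be complex and square its sign. The square
$P/\overline{P}$ is a bounded rational function on $\R$, and therefore has
only removable singularities there. A related idea appears in the work of
Fisher and Micchelli \cite{FM} on $n$-widths, where Borsuk's theorem is
applied to finite Blaschke products parametrized by Nevanlinna-Pick
interpolation.

The one topological fact we need is the standard Borsuk-Ulam Theorem for the
circle group. It is stated as Lemma~\ref{lem:bu} at the end of the paper,
with a short proof from Stokes' Theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify the unit sphere $S^{2n+1}\subset\C^{n+1}$ with the set of polynomials
$P(t)=z_0+z_1t+\cdots+z_nt^n$ with $\sum|z_j|^2=1$. Define
$F:S^{2n+1}\to\C^n$ by
\[
F(P)=\left(\int_0^1 f_k(t)\,\frac{P(t)}{\overline{P(t)}}\,dt\right)_{k=1,\ldots,n}.
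\]
Off the finitely many zeros of $P$, the quotient has modulus $1$. If
$P_\nu\to P$, then $P_\nu/\overline{P_\nu}\to P/\overline{P}$ off those
zeros, so $F$ is continuous by dominated convergence. Also
$F(\lambda P)=\lambda^2F(P)$ whenever $|\lambda|=1$. By Lemma~\ref{lem:bu},
$F(P)=0$ for some $P$.

Split this $P$ into linear factors. The real roots cancel from
$P/\overline{P}$, and each root $a+ib$ with $b\neq0$ contributes
\[
\frac{t-a-ib}{t-a+ib}=-\exp\left(2i\arctan\frac{t-a}{b}\right).
\]
So, except at finitely many $t$, the quotient $P/\overline{P}$ is a nonzero
constant times $e^{i\theta}$, with $\theta$ as in \eqref{eq:theta}. Thus
$F(P)=0$ gives \eqref{eq:annih}.
\end{proof}

\begin{defn}
For $1\le p<\infty$, write
$\|g\|_{W^{1,p}}=\bigl(\int_0^1(|g|^p+|g'|^p)\,dt\bigr)^{1/p}$.
In particular, $\|e^{i\theta}\|_{W^{1,1}}=1+\int_0^1|\theta'|\,dt$ for smooth
real $\theta$.
\end{defn}

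\begin{cor}\label{cor:bound}
The phase \eqref{eq:theta} satisfies
$\|e^{i\theta}\|_{W^{1,1}}\le2\pi n+1$ and $\|\theta\|_{W^{1,1}}\le3\pi n$.
\end{cor}

\begin{proof}
Each of the $m\le n$ functions $2\arctan((t-a_j)/b_j)$ is monotone with
values in $(-\pi,\pi)$. Hence $\int_0^1|\theta'|\,dt\le2\pi n$ and
$|\theta|\le\pi n$.
\end{proof}

This completes the proof of the main theorem of \cite{R} and of its bounds,
which there are $5\pi n+1$ and $(7n+1)\pi$. The next two theorems are
supplements and play no part in that proof.

Frick and Superdock \cite[Section 6]{FS} asked whether $2\pi n+1$ is the best
possible bound, and showed that it cannot be lowered below $\pi n+1$. Their
example is given by the indicator functions of $n$ disjoint intervals. If
$\theta$ varied by less than $\pi$ on one of these intervals, then
$e^{i\theta}$ would stay in an open half-plane bounded by a line through $0$,
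and its integral there could not vanish. It turns out that their lower bound
is the right one. To show this we return to smoothing and correcting, as in
\cite{LL} and \cite{R}. The additional idea is a small twist of the phase,
after which the correction costs arbitrarily little variation.

\begin{thm}\label{thm:sharp}
For any $f_1,\ldots,f_n\in L^1([0,1];\C)$ and $\epsilon>0$ there is
$\theta\in C^\infty([0,1];\R)$ satisfying \eqref{eq:annih} with
$\|e^{i\theta}\|_{W^{1,1}}<\pi n+1+\epsilon$.
\end{thm}

\begin{proof}
Passing to a basis of their span, we may assume that the $f_k$ are linearly
independent over $\C$.

We start with a complex form of the construction in \cite{P}. For
$z\in S^{2n+1}$, cut $[0,1]$ into consecutive intervals of lengths
$|z_0|^2,\ldots,|z_n|^2$, and let $\Psi_z=z_j/|z_j|$ on the $j$th interval
whenever $z_j\neq0$. The map $z\mapsto(\int_0^1f_k\Psi_z\,dt)_k$ is
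continuous by dominated convergence, and $\Psi_{\lambda z}=\lambda\Psi_z$ for
$|\lambda|=1$. By Lemma~\ref{lem:bu} the map vanishes at some $z$. Write
$\Psi_z=e^{i\alpha}$, where $\alpha$ is a real step function with at most $n$
jumps, each of size at most $\pi$.

Next comes the twist. Put $g_k=f_ke^{i\alpha}$ and $w=1+\sum|g_k|$. Apply
Theorem~\ref{thm:hr} to the $2n$ functions $\re g_k$, $\im g_k$, together with
all the integrable functions $uv/w$, where $u$ and $v$ are among those $2n$.
With the resulting $\sigma$, let $\beta=\alpha+\delta\sigma$, where
$\delta\in(0,\pi/2)$ is so small that $\beta$ has total variation less than
$\pi n+\epsilon/2$. Since $e^{i\delta\sigma}=\cos\delta+i\sigma\sin\delta$,
we still have $\int_0^1f_ke^{i\beta}\,dt=0$ for all $k$.

We claim that the real-linear map
\[
L:C^\infty([0,1];\R)\to\C^n,\qquad
L\phi=\left(i\int_0^1f_ke^{i\beta}\phi\,dt\right)_k
\]
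is onto. If not, some nonzero $c\in\C^n$ has $\re\sum c_k(L\phi)_k=0$ for all
$\phi$, so $\sum c_kf_ke^{i\beta}$ is real almost everywhere. Writing
$\sum c_kg_k=u+iv$ with $u,v$ real, this says that $v=-\sigma u\tan\delta$.
By the choice of $\sigma$,
\[
0=\int_0^1\frac{\sigma uv}{w}\,dt=-\tan\delta\int_0^1\frac{u^2}{w}\,dt.
\]
So $u=v=0$ almost everywhere, contrary to linear independence.

Let $x\mapsto\phi_x$ be a real-linear right inverse of $L$, and set
\[
T_\gamma(x)=\left(\int_0^1f_ke^{i(\gamma+\phi_x)}\,dt\right)_k
\]
for $x\in\C^n$ and real measurable $\gamma$. Then $T_\beta(x)=x+O(|x|^2)$.
Fix $r>0$ so that $|T_\beta(x)-x|\le r/2$ and
$\int_0^1|\phi_x'|\,dt<\epsilon/2$ whenever $|x|\le r$. Extend $\beta$ by
constants outside $[0,1]$ and mollify it. This does not increase the
variation, so by dominated convergence we obtain a smooth $\gamma$ with
\[
\int_0^1|\gamma'|\,dt<\pi n+\frac\epsilon2
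\qquad\text{and}\qquad
\sum_k\int_0^1|f_k|\,|e^{i\gamma}-e^{i\beta}|\,dt\le\frac r2.
\]
Then $|T_\gamma-T_\beta|\le r/2$, so the continuous map
$x\mapsto x-T_\gamma(x)$ sends the ball $|x|\le r$ into itself. By Brouwer's
Theorem it has a fixed point $x$, and $\theta=\gamma+\phi_x$ is as required.
\end{proof}

Rutherfoord also showed that nothing like Corollary~\ref{cor:bound} holds for
$p>1$. His scaling argument is already short, and we recall it for
completeness.

\begin{defn}
Fix $1<p<\infty$. For $f\in L^1([0,1];\C)$, let $\rho(f)$ be the infimum of
$\int_0^1|\theta'|^p\,dt$ over all smooth real $\theta$ with
$\int_0^1fe^{i\theta}\,dt=0$. Let $\Upsilon_mf$ equal $f(2^mt)$ on
$[0,2^{-m}]$ and $0$ elsewhere.
\end{defn}

\begin{thm}[\cite{R}]
Let $\|\cdot\|_N$ be a norm, and suppose that some $f\in L^1([0,1];\C)$ has
$\rho(f)>0$ and $0<\|\Upsilon_mf\|_N<\infty$ for all $m\geq1$. Then for each
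$l>0$, $\rho$ is unbounded on $\{g\in L^1([0,1];\C):\|g\|_N=l\}$.
\end{thm}

\begin{proof}
If $e^{i\theta}$ annihilates $\Upsilon_mf$ and
$\tilde\theta(t)=\theta(2^{-m}t)$, then $e^{i\tilde\theta}$ annihilates $f$.
Therefore
\[
\int_0^1|\theta'|^p\,dt\ge2^{m(p-1)}\int_0^1|\tilde\theta'|^p\,dt
\ge2^{m(p-1)}\rho(f).
\]
Nonzero constant factors do not affect $\rho$, so
$g_m=l\,\Upsilon_mf/\|\Upsilon_mf\|_N$ has norm $l$ and
$\rho(g_m)\ge2^{m(p-1)}\rho(f)\to\infty$.
\end{proof}

For the $L^1$ norm one can take $f=1$, since the half-plane observation above
and H\"older's inequality give $\rho(1)\ge\pi^p$.

\section*{A Lemma}

The following fact is well known; see \cite{FHR} for much more general
statements. Its proof below is the usual computation showing that a Chern
number does not depend on the choice of connection.

\begin{lem}\label{lem:bu}
Let $n,d\ge1$ be integers. If $F:S^{2n+1}\to\C^n$ is continuous and
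$F(\lambda z)=\lambda^dF(z)$ whenever $|\lambda|=1$, then $F$ has a zero.
\end{lem}

\begin{proof}
Suppose not. Take a smooth $G$ with $|G-F|<\min|F|$. The average
\[
H(z)=\frac1{2\pi}\int_0^{2\pi}e^{-ids}G(e^{is}z)\,ds
\]
is smooth, has the same symmetry as $F$, and satisfies $|H-F|<\min|F|$.
Replacing $F$ by $H/|H|$, we may assume that $F$ is a smooth map into
$S^{2n-1}$.

Let $X(z)=iz$ be the vector field that generates the rotations
$z\mapsto\lambda z$, and consider the $1$-forms
\[
\alpha=\im\sum_{j=0}^n\bar z_j\,\mathrm{d}z_j,\qquad
\beta=\frac1d\im\sum_{k=1}^n\bar F_k\,\mathrm{d}F_k
\]
on $S^{2n+1}$. Both are rotation invariant and take the value $1$ on $X$, so
Cartan's formula gives
$\iota_X\mathrm{d}\alpha=\iota_X\mathrm{d}\beta=0$. The $2n$-form
$(\mathrm{d}\beta)^n$ is pulled back from $S^{2n-1}$, and hence is zero. Thus
\[
(\mathrm{d}\alpha)^n=(\mathrm{d}\alpha)^n-(\mathrm{d}\beta)^n=\mathrm{d}\omega,
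\qquad
\omega=(\alpha-\beta)\wedge\sum_{j=0}^{n-1}
(\mathrm{d}\alpha)^j\wedge(\mathrm{d}\beta)^{n-1-j},
\]
and $\iota_X\omega=0$. The form $\mathrm{d}\alpha\wedge\omega$ has top degree
and is annihilated by contraction with the nowhere vanishing field $X$, so it
is zero. Extend $\alpha$ to the unit ball $B\subset\C^{n+1}$ by the same
formula. Using Stokes' Theorem twice,
\[
\int_B(\mathrm{d}\alpha)^{n+1}
=\int_{S^{2n+1}}\alpha\wedge\mathrm{d}\omega
=\int_{S^{2n+1}}\mathrm{d}\alpha\wedge\omega=0.
\]
But $\mathrm{d}\alpha=2\sum\mathrm{d}x_j\wedge\mathrm{d}y_j$, where
$z_j=x_j+iy_j$, so $(\mathrm{d}\alpha)^{n+1}$ is a nonzero constant multiple of
the volume form. This is a contradiction.
\end{proof}

\end{document}
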